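\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\lambdahat}{\hat{\lambda}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\uf}{\mathbf{f}}
\newcommand{\up}{\mathbf{p}}
\newcommand{\us}{\mathbf{s}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}
\newcommand{\ueta}{{\boldsymbol{\eta}}}
\newcommand{\uxi}{{\boldsymbol{\xi}}}
\newcommand{\Zli}{Z^{\mathrm{li}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
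\numberwithin{equation}{section}

\begin{document}

\title[Uniform approximation on quadratic hypersurfaces]
{Uniform rational approximation\\ on quadratic hypersurfaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11J13; Secondary 11J82}
\keywords{Simultaneous approximation, uniform exponent, minimal points,
extremal points, quadratic forms, Witt index.}

\begin{abstract}
Po\"els and Roy determined the largest exponent of uniform rational
approximation among the points with $\bQ$-linearly independent coordinates
on a rational quadratic hypersurface of $\bP^n(\bR)$, and decided when it is
attained on a countable set. We give a short and self-contained proof of
their theorem, in its strong form involving measures of approximation.
An induction on volumes takes the place of the Marnat--Moshchevitin
inequality and of its refinement by Nguyen, Po\"els and Roy. The
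construction of extremal points is reduced to two exact identities.
Degenerate forms and forms of small rank need no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

The exponent of uniform rational approximation $\lambdahat(\xi)$ of a point
$\xi\in\bP^n(\bR)$ measures how close one can come to $\xi$ with rational
points of height at most $X$, for every large $X$. It is at most $1$ when the
coordinates of $\xi$ are linearly independent over $\bQ$. For an algebraic
set $Z\subseteq\bP^n(\bR)$ defined over $\bQ$, write $\Zli$ for the set of
its points with linearly independent coordinates. The supremum
$\lambdahat(Z)$ of $\lambdahat$ on $\Zli$ is known in few cases. For the
parabola, Davenport and Schmidt \cite{DS} bounded it by the inverse of the
golden ratio. Roy showed that this bound is attained \cite{R2004}, and then
treated all conics \cite{R2013}. Kleinbock and Moshchevitin \cite{KM} found
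an upper bound for two families of quadratic hypersurfaces in any dimension,
and Po\"els and Roy settled the problem for all of them.

To state their result, fix $n\ge2$ and define $\rho=\rho_n\in(1,2)$ by
\begin{equation}
\label{eq:rho}
 \rho^{-1}+\rho^{-2}+\cdots+\rho^{-n}=1,
 \quad\text{so that}\quad \rho+\rho^{-n}=2.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{PR}}]
\label{intro:thm}
Let $q$ be a non-zero quadratic form on $\bQ^{n+1}$ of Witt index $m$, and
suppose that its zero set $Z$ in $\bP^n(\bR)$ has $\Zli\neq\emptyset$.
If $m\le1$, then $\lambdahat(Z)=1/\rho$, and this value is attained on a
countably infinite subset of $\Zli$. If $m\ge2$, then $\lambdahat(Z)=1$, and
this value is attained on an uncountable subset of $\Zli$.
\end{theorem}

The purpose of this paper is to give a simpler proof of this theorem and of
the sharper one, recalled in the next section, from which it is derived.
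We use only the basic linear algebra of quadratic forms and the solvability
of Pell's equation. The proof differs from the known one in three respects.

First, the upper bound and the countability are obtained in \cite{PR} from a
structure theorem of Nguyen, Po\"els and Roy \cite{NPR}, which refines the
inequality of Marnat and Moshchevitin \cite{MM}. That theorem rests on
Schmidt's inequality for heights, applied to two doubly indexed families of
subspaces, and on an analysis of the cases of near equality. We replace all
of this by Proposition \ref{outside:prop}, whose proof takes a few lines and
uses only that a volume is a base times a height. The exponents in that
proposition, and the idea of following minimal points until they leave a
subspace, are already in \cite[\S\S3--4]{NPR}, where the key inequality is
credited to Nguyen's thesis.

Second, we construct extremal points with the recurrence of
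\cite[\S8]{PR}, again starting from solutions of Pell equations, but we
analyse it differently. In \cite{PR}, this involves two normal forms for $q$,
the simultaneous control of $2n+1$ sequences, the spectrum of an operator on
$\bR^{2n+1}$, and the fact that $\rho$ is a Pisot number. Here one normal form
and the two identities \eqref{constr:eq:id} suffice.

Third, for $m\ge2$, we write down the required points by means of a lacunary
series. This is an explicit instance of Khintchine's method for producing
singular vectors \cite{Kh,KMW}. A shorter treatment of this case than that of
\cite[\S10]{PR} was given by Po\"els \cite{P}. Like ours, both arguments
move along rational lines contained in $Z$. They depend however on finding
zeros of $q$ outside prescribed subspaces, a step which we do not need.

\section{Main result and notation}
\label{sec:results}

From now on, $q$, $m$ and $Z$ are as in Theorem \ref{intro:thm}. We view $q$
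as a function on $\bR^{n+1}$ and put
\[
 Z(\bQ)=Z\cap\bP^n(\bQ) \et E=\bP^n(\bQ)\setminus Z.
\]
Norms on $\bR^{n+1}$ and on its exterior powers are Euclidean, and $[\ux]$
stands for the point of $\bP^n(\bR)$ represented by $\ux\neq0$. For
$\xi=[\uxi]\in\bP^n(\bR)$, the distance
\[
 D_\xi(\ux)=\norm{\ux\wedge\uxi}/\norm{\uxi}
\]
from $\ux$ to the line $\bR\uxi$ is a seminorm on $\bR^{n+1}$. For
$F\subseteq\bP^n(\bQ)$ and $X\ge1$, set
\[
 \cD_\xi(X;F)=\min\{D_\xi(\ux)\,;\,\ux\in\bZ^{n+1},\ 0<\norm{\ux}\le X,\
 [\ux]\in F\},
\]
where $\min\emptyset=\infty$, and write $\cD_\xi(X)$ when $F=\bP^n(\bQ)$.
Then $\lambdahat(\xi)$ is the supremum of the numbers $\alpha$ for which
$\cD_\xi(X)\ll X^{-\alpha}$. We prove the following statement.

\begin{theorem}[{\cite[Theorem 2.2]{PR}}]
\label{results:thm}
With the above notation, the following hold.
\begin{itemize}
\item[(i)] Every $\xi\in\Zli$ has
 $\limsup_{X\to\infty}X^{1/\rho}\cD_\xi(X;E)>0$.
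\smallskip
\item[(ii)] This upper limit is finite for infinitely many $\xi\in\Zli$.
\smallskip
\item[(iii)] For some $\epsilon>0$, at most countably many $\xi\in\Zli$ have
 \[ \limsup_{X\to\infty}X^{1/\rho-\epsilon}\cD_\xi(X;E)<\infty. \]
\item[(iv)] Suppose that $m\le1$. If $\xi\in\Zli$ and $\lambdahat(\xi)>1/2$,
 then $\cD_\xi(X)=\cD_\xi(X;E)$ for all large $X$.
\smallskip
\item[(v)] Suppose that $m\ge2$. If $\xi\in\Zli$ and
 $\lambdahat(\xi)>1/\rho$, then $\cD_\xi(X)=\cD_\xi(X;Z(\bQ))$ for all large
 $X$. Furthermore, if $\varphi\colon[1,\infty)\to(0,1]$ is non-increasing
 with $\varphi(X)\to0$ and $X\varphi(X)\to\infty$ as $X\to\infty$, then
 uncountably many $\xi\in\Zli$ have $\cD_\xi(X;Z(\bQ))\le\varphi(X)$ for all
 large $X$.
\end{itemize}
\end{theorem}

The points in Part (ii) are called \emph{extremal}. To deduce Theorem
\ref{intro:thm}, suppose first that $m\le1$. By (ii), infinitely many
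$\xi\in\Zli$ have $\lambdahat(\xi)\ge1/\rho$. As $1/\rho>1/2$, Part (iv)
applies to every such point. So they all have $\lambdahat(\xi)=1/\rho$ by
(i), and they form a countable set by (iii). When $m\ge2$, we use (v) with
$\varphi(X)=(1+\log X)/X$, together with the bound $\lambdahat(\xi)\le1$,
which follows from \eqref{est:eq:min} below.

After two sections of preliminaries, we prove Parts (i) and (iii) in Section
\ref{sec:outside}, and Parts (ii), (iv) and (v) in Sections
\ref{sec:constr}, \ref{sec:iv} and \ref{sec:v}.

\section{Preliminaries on quadratic forms}
\label{sec:forms}

Let $b(\ux,\uy)=q(\ux+\uy)-q(\ux)-q(\uy)$ be the bilinear form attached to
$q$, and let $K\subset\bQ^{n+1}$ be its kernel. Orthogonality always refers
to $b$. A \emph{hyperbolic plane} is the span of two rational zeros
$\ue,\uf$ of $q$ with $b(\ue,\uf)=1$, and the Witt index $m$ is the largest
number of mutually orthogonal hyperbolic planes. Equivalently, $m+\dim K$ is
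the largest dimension of a subspace of $\bQ^{n+1}$ on which $q$ vanishes
\cite[Chapter XIV, \S5]{La}.

As in \cite{R2013,PR}, we work with the map
\[
 \psi(\ux,\uy)=b(\ux,\uy)\ux-q(\ux)\uy \qquad(\ux,\uy\in\bR^{n+1}),
\]
which is quadratic in $\ux$ and linear in $\uy$. The values of $q$ and $\psi$
at integer points have bounded denominators, so the non-zero ones stay away
from $0$. The next lemma is essentially \cite[Lemmas 3.1 and 9.1]{PR}, with a
shorter proof for the inequality.

\begin{lemma}
\label{forms:lemma:psi}
The point $\uz=\psi(\ux,\uy)$ has $q(\uz)=q(\ux)^2q(\uy)$ and
$\psi(\ux,\uz)=q(\ux)^2\uy$. If $q(\uy)=0$ and $\uy\ne0$, then
\begin{equation}
\label{forms:eq:psi}
 \norm{\psi(\ux,\uy)}\ll\norm{\ux\wedge\uy}^2/\norm{\uy},
\end{equation}
where the implied constant depends only on $q$.
\end{lemma}

\begin{proof}
The two equalities follow by expanding, as $b(\ux,\uz)=q(\ux)b(\ux,\uy)$.
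If $q(\uy)=0$, then for each $t\in\bR$ we have
\[
 \psi(\ux+t\uy,\uy)=b(\ux,\uy)(\ux+t\uy)-\big(q(\ux)+tb(\ux,\uy)\big)\uy
 =\psi(\ux,\uy).
\]
Hence $\norm{\psi(\ux,\uy)}\ll\norm{\uy}\min_t\norm{\ux+t\uy}^2
=\norm{\ux\wedge\uy}^2/\norm{\uy}$.
\end{proof}

\begin{lemma}
\label{forms:lemma:basis}
After multiplying $q$ by a suitable non-zero rational number, we can find
linearly independent points $\uv_0,\dots,\uv_n\in\bZ^{n+1}$ and positive
non-square integers $d_1,\dots,d_n$ such that $q$ takes integer values on
$\Lambda=\bZ\uv_0+\cdots+\bZ\uv_n$ and
\[
 q(s\uv_0+t\uv_j)=s^2-d_jt^2 \qquad(s,t\in\bR,\ 1\le j\le n).
\]
\end{lemma}

\begin{proof}
As $\Zli\neq\emptyset$, the form $q$ is indefinite and is not a product of
two rational linear forms. So $\bQ^{n+1}$ has an orthogonal basis
$(\uu_0,\dots,\uu_n)$ with $d:=-q(\uu_1)/q(\uu_0)>0$. We may assume that $d$
is not a square. Indeed, if it is one, then $q$ is non-zero at a third basis
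vector, say $\uu_2$, while $\uu_0$ and $\uu_1$ span a hyperbolic plane. This
plane contains a point $\uu$ with $q(\uu)=-2q(\uu_2)$, and $(\uu_2,\uu)$
extends to an orthogonal basis for which $d=2$.

Rescaling $\uu_0$, then $q$, then the other $\uu_j$, we arrange that
$q(\uu_0)=1$ and that $\uu_j\in\bZ^{n+1}$ and $q(\uu_j)\in\bZ$ for all $j$.
Now $d=-q(\uu_1)$ is a positive non-square integer. Take $\uv_0=\uu_0$,
$\uv_1=\uu_1$ and $\uv_j=M\uu_1+d\uu_j$ for $j\ge2$, where $M$ is a large
integer prime to $d$. Then $-q(\uv_j)=d\,(M^2-dq(\uu_j))$ is not a square for
$j\ge 2$, because its two factors are positive and coprime.
\end{proof}

\section{Metrical estimates and minimal points}
\label{sec:est}

The facts in this section are standard (compare \cite[\S6]{PR}). Fix
$\xi=[\uxi]\in Z$ with $\norm{\uxi}=1$, and write $D=D_\xi$. Each
$\uy\in\bR^{n+1}$ decomposes as
\begin{equation}
\label{est:eq:dec}
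 \uy=t\uxi+\uv \quad\text{with}\quad |t|\le\norm{\uy}
 \ \text{ and }\ \norm{\uv}=D(\uy)\le\norm{\uy}.
\end{equation}
Taking the wedge product with $\ux$, we get
\begin{equation}
\label{est:eq:wedge}
 \norm{\ux\wedge\uy}\le\norm{\uy}D(\ux)+\norm{\ux}D(\uy).
\end{equation}

\begin{lemma}
\label{est:lemma}
For all $\ux,\uy\in\bR^{n+1}$, we have $|q(\uy)|\ll\norm{\uy}D(\uy)$ and
\begin{align*}
 \norm{\psi(\ux,\uy)}&\ll\norm{\uy}D(\ux)^2+\norm{\ux}^2D(\uy),\\
 D(\psi(\ux,\uy))&\ll\norm{\uy}D(\ux)^2+\norm{\ux}D(\ux)D(\uy).
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{est:eq:dec}, we have $q(\uy)=tb(\uxi,\uv)+q(\uv)$, which gives the
first estimate. The other two follow from
$\psi(\ux,\uy)=t\psi(\ux,\uxi)+b(\ux,\uv)\ux-q(\ux)\uv$, since
$\norm{\psi(\ux,\uxi)}\ll D(\ux)^2$ by \eqref{forms:eq:psi} and
$|q(\ux)|\ll\norm{\ux}D(\ux)$.
\end{proof}

\begin{lemma}
\label{est:lemma:li}
Let $(\ux_i)$ be a sequence of non-zero integer points with $D(\ux_i)\to0$,
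and let $\ell$ be a linear form with rational coefficients. For all large
$i$, we have $\ell(\ux_i)=0$ if and only if $\ell(\uxi)=0$.
\end{lemma}

\begin{proof}
By \eqref{est:eq:dec}, we have $\ell(\ux_i)=t_i\ell(\uxi)+o(1)$ with
$\liminf|t_i|\ge1$. Moreover, the rational numbers $\ell(\ux_i)$ have bounded
denominators.
\end{proof}

Suppose now that $\xi\in\Zli$ and that $\cD_\xi(X;F)\ll X^{-\alpha}$ for all
large $X$, where $F\subseteq\bP^n(\bQ)$ and $\alpha>0$. The step function
$\cD_\xi(X;F)$ is positive and decreases to $0$. Let $X_0<X_1<\cdots$ be the
places where it takes a new finite value, and choose an integer point $\ux_i$
realizing this value. Then $[\ux_i]\in F$, $\norm{\ux_i}=X_i$ and
\[
 \cD_\xi(X;F)=D_i:=D(\ux_i) \qquad (X_i\le X<X_{i+1}).
\]
These are the \emph{minimal points} of $\xi$ in $F$, as in \cite{DS,NPR}.
Two consecutive ones are linearly independent, since $X_{i+1}>X_i$ while
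$D_{i+1}<D_i$. Letting $X$ increase to $X_{i+1}$ and using
\eqref{est:eq:wedge}, we find
\begin{equation}
\label{est:eq:min}
 D_i\ll X_{i+1}^{-\alpha}
 \et
 1\le\norm{\ux_i\wedge\ux_{i+1}}\le2X_{i+1}D_i\ll X_{i+1}^{1-\alpha}.
\end{equation}
By Lemma \ref{est:lemma:li}, a proper subspace defined over $\bQ$ contains
only finitely many $\ux_i$.

\section{Approximation from outside the hypersurface}
\label{sec:outside}

Here we prove Parts (i) and (iii) of Theorem \ref{results:thm}. Put
$\alpha=1/\rho-\epsilon$ with $0\le\epsilon\le1/\rho-1/2$. Suppose that
$\xi\in\Zli$ has $\cD_\xi(X;E)\ll X^{-\alpha}$ for all large $X$, and let
$(\ux_i)$ be its minimal points in $E$. Constants implied by $\ll$ may depend
on $q$, $\xi$ and $\alpha$, but those in $\cO(\epsilon)$ depend only on $n$.

Since $q(\ux_i)\neq0$, Lemma \ref{est:lemma} gives $X_iD_i\gg1$, an
observation which is also the starting point in \cite{KM,PR}. By
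\eqref{est:eq:min}, it follows that
\begin{equation}
\label{outside:eq:growth}
 X_{i+1}^\alpha\ll X_i.
\end{equation}
Define $\theta_n=1$ and $\theta_k=\theta_{k+1}/\alpha-1$ for
$k=n-1,\dots,1$. As $\rho\le1/\alpha\le2$, a descending induction shows that
\[
 \rho^{-1}+\cdots+\rho^{-k}\le\theta_k\le1 \qquad(1\le k\le n),
\]
with equality on the left if $\epsilon=0$. Being a polynomial in $1/\alpha$,
the number $\theta:=\theta_1$ therefore satisfies
$\theta=1/\rho+\cO(\epsilon)$.

\begin{proposition}
\label{outside:prop}
Let $1\le k\le n$, let $V\subseteq\bR^{n+1}$ be the span of $k+1$ linearly
independent integer points, and let $\omega$ be their wedge product. If
$\ux_i\in V$, then
\begin{equation}
\label{outside:eq:A}
 \norm{\omega}\gg X_i^{1-\theta_k}.
\end{equation}
If in addition $\ux_{i+1}\notin V$, then
\begin{equation}
\label{outside:eq:B}
 \norm{\omega}\gg X_iX_{i+1}^{-\alpha\theta_k}.
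\end{equation}
\end{proposition}

\begin{proof}
We use descending induction on $k$. For $k=n$, we have $V=\bR^{n+1}$ and
$\norm{\omega}\ge1$, as required. Let $k<n$, and suppose first that
$\ux_{i+1}\notin V$. The distance from $\ux_{i+1}$ to $V$ is at most its
distance $\norm{\ux_i\wedge\ux_{i+1}}/X_i$ to the line $\bR\ux_i$. So the
induction hypothesis and \eqref{est:eq:min} give
\[
 X_{i+1}^{1-\theta_{k+1}}\ll\norm{\omega\wedge\ux_{i+1}}
 \le\norm{\omega}\,\frac{\norm{\ux_i\wedge\ux_{i+1}}}{X_i}
 \ll\norm{\omega}\,\frac{X_{i+1}^{1-\alpha}}{X_i}.
\]
This is \eqref{outside:eq:B}, because $\theta_{k+1}-\alpha=\alpha\theta_k$.
As $\theta_k\ge0$, it implies \eqref{outside:eq:A} by
\eqref{outside:eq:growth}. In general, we apply this to the largest $j$ with
$\ux_j\in V$, and get
$\norm{\omega}\gg X_j^{1-\theta_k}\ge X_i^{1-\theta_k}$.
\end{proof}

Only the case $k=1$ is used below.

\begin{proof}[Proof of Theorem \ref{results:thm} (i)]
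We may assume that the upper limit is finite. Then the above applies with
$\alpha=\theta=1/\rho$, and \eqref{outside:eq:A} gives
\[
 X_{i+1}^{1-1/\rho}\ll\norm{\ux_i\wedge\ux_{i+1}}\le2X_{i+1}D_i.
\]
Thus $X_{i+1}^{1/\rho}D_i\gg1$. This product is the limit of
$X^{1/\rho}\cD_\xi(X;E)$ as $X$ increases to $X_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{results:thm} (iii)]
Let $\epsilon>0$ be small in terms of $n$. Following the strategy of
\cite[\S7]{PR}, we show that a subsequence of the minimal points obeys a fixed
recurrence. Let $I$ be the set of $i\ge1$ for which
$\ux_{i-1},\ux_i,\ux_{i+1}$ are linearly independent. It is infinite, since no
rational plane contains infinitely many $\ux_i$. If $i<j$ are consecutive
elements of $I$, then $\ux_j$ lies in the span of $\ux_i$ and $\ux_{i+1}$. So
\eqref{outside:eq:B} and \eqref{outside:eq:A} give respectively
\begin{gather*}
 X_iX_{i+1}^{-\alpha\theta}\ll\norm{\ux_{i-1}\wedge\ux_i}\ll X_i^{1-\alpha},\\
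 X_j^{1-\theta}\ll\norm{\ux_i\wedge\ux_{i+1}}\ll X_{i+1}^{1-\alpha}
 \ll X_i^{(1-\alpha)/\alpha}.
\end{gather*}
The first line yields $X_j\ge X_{i+1}\gg X_i^{1/\theta}$, and so
$D_i\ll X_i^{-\alpha/\theta}$. Let $\uy_0,\uy_1,\dots$ be the points $\ux_i$
with $i\in I$, in order, and put $Y_k=\norm{\uy_k}$. Since $\alpha$ and
$\theta$ are both $1/\rho+\cO(\epsilon)$, we have shown that
\[
 Y_{k+1}=Y_k^{\rho+\cO(\epsilon)} \et D(\uy_k)\le Y_k^{-1+\cO(\epsilon)}.
\]
Here and below, $k$ is taken so large that the constants implied by $\ll$ are
absorbed by $Y_k^\epsilon$.

Put $\uz=\psi(\uy_k,\uy_{k+1})$. By Lemma \ref{est:lemma} and the equality
$2-\rho=\rho^{-n}$, we have
\[
 \norm{\uz}\le Y_k^{2-\rho+\cO(\epsilon)}=Y_{k-n}^{1+\cO(\epsilon)}
 \et
 D(\uz)\le Y_k^{\rho-2+\cO(\epsilon)}=Y_{k-n}^{-1+\cO(\epsilon)}.
\]
Hence $\norm{\uy_{k-n}\wedge\uz}\le Y_{k-n}^{\cO(\epsilon)}$ by
\eqref{est:eq:wedge}. If this wedge product were non-zero, its norm would be
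$\gg Y_{k-n}^{1-\theta}$ by \eqref{outside:eq:A}, which is impossible for
$\epsilon$ small and $k$ large. So $\uz$ is a multiple of $\uy_{k-n}$, and
$\uy_{k+1}=q(\uy_k)^{-2}\psi(\uy_k,\uz)$ is a multiple of
$\psi(\uy_k,\uy_{k-n})$. Therefore
\[
 [\uy_{k+1}]=[\psi(\uy_k,\uy_{k-n})] \quad\text{for all large $k$.}
\]
It follows that $\xi=\lim[\uy_k]$ is determined by $n+1$ points of
$\bP^n(\bQ)$, which leaves countably many possibilities.
\end{proof}

\begin{remark}
The hypersurface enters Proposition \ref{outside:prop} only through
$D_i\gg X_i^{-1}$. If instead $D_i\gg X_i^{-\beta}$, where
$\alpha+\alpha^2/\beta+\cdots+\alpha^n/\beta^{n-1}=1$, the same induction
proves \eqref{outside:eq:A} with
$\theta_k=\alpha+\cdots+\alpha^k/\beta^{k-1}$, and so
$D_i\gg X_{i+1}^{-\alpha}$. One recovers in this way the inequality of
\cite{MM} for simultaneous approximation. We do not use this.
\end{remark}

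\section{Construction of extremal points}
\label{sec:constr}

In this section we prove Theorem \ref{results:thm} (ii). Rescaling $q$ does
not change $Z$, so we may adopt the notation of Lemma
\ref{forms:lemma:basis}. By Lagrange's theorem, each equation
$s^2-d_jt^2=1$ has infinitely many solutions in positive integers. Fix one
solution $(s_j,t_j)$ for each $j$ with $1\le j<n$, and let $(s,t)$ be a
variable solution for $j=n$. Put $\ueta=\uv_0+d_n^{-1/2}\uv_n$ and
\[
 \ux_0=\uv_0,\qquad
 \ux_j=\pm(s_j\uv_0+t_j\uv_j)\quad(1\le j<n),\qquad
 \ux_n=s\uv_0+t\uv_n.
\]
For $j<n$, the number $b(\ueta,\ux_j)$ is non-zero, because
$b(\uv_0,\ux_j)\neq0$ and $\sqrt{d_n}\notin\bQ$. It equals $2$ for $j=0$, and
we choose the signs so that it is always positive. As in \cite[\S8]{PR}, we
continue with
\begin{equation}
\label{constr:eq:rec}
 \ux_{i+1}=b(\ux_i,\ux_{i-n})\ux_i-\ux_{i-n} \qquad(i\ge n).
\end{equation}
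By induction and Lemma \ref{forms:lemma:psi}, all $\ux_i$ belong to $\Lambda$
and have $q(\ux_i)=1$, and any $n+1$ consecutive ones form a basis of
$\bQ^{n+1}$.

Let $A_i$ be the coefficient of $\uv_0$ when $\ux_i$ is written in the basis
$(\uv_0,\dots,\uv_n)$. Whenever $i\ge n$ and $A_i\neq0$, define
\[
 \up_i=\ux_i/A_i,\qquad r_i=A_{i+1}/A_i,\qquad
 \uw_i=A_{i-n}\up_i-\ux_{i-n}.
\]
With $a=b(\ux_i,\ux_{i-n})$, we have $A_{i+1}=aA_i-A_{i-n}$ and
$q(\uw_i)=(A_{i-n}/A_i)^2-aA_{i-n}/A_i+1$. Together with
\eqref{constr:eq:rec}, this gives the two identities
\begin{equation}
\label{constr:eq:id}
 \ux_{i+1}=A_{i+1}\up_i+\uw_i
 \et
 \frac{A_{i+1}A_{i-n}}{A_i^2}=1-q(\uw_i).
\end{equation}
When $A_{i+1}\ne0$, the first one reads $\up_{i+1}-\up_i=\uw_i/A_{i+1}$.

\subsection*{Step 1: Rough estimates}
Let $s\to\infty$. Then $A_n\to\infty$ and $\up_n\to\ueta$. Suppose that
$A_i\to\infty$ and $\up_i\to\ueta$ for some $i$ with $n\le i<2n$. As
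$\ux_{i-n}$ is fixed, $\uw_i$ remains bounded and
\[
 r_i=b(\up_i,\ux_{i-n})A_i-A_{i-n}/A_i\to\infty.
\]
Hence $A_{i+1}\to\infty$ and $\up_{i+1}\to\ueta$ as well. So there is a
constant $C$ which bounds $\norm{\uw_i}$ for $n\le i<2n$ and all large $s$.
Choose $R\ge4$ such that $|q(\uw)|\le1/2$ whenever $\norm{\uw}\le2C/R$. If $s$
is large enough, as we now assume, then
\begin{equation}
\label{constr:eq:rough}
 r_i\ge R \et \norm{\uw_i}\le C
\end{equation}
for $n\le i<2n$.

We claim that \eqref{constr:eq:rough} holds for all $i\ge n$. Let $i\ge2n$,
and assume it for the indices $n,\dots,i-1$. Then $A_n,\dots,A_i$ are positive
and
\begin{equation}
\label{constr:eq:w}
 \uw_i=A_{i-n}(\up_i-\up_{i-n})
 =\sum_{j=i-n}^{i-1}\frac{A_{i-n}}{A_{j+1}}\,\uw_j .
\end{equation}
So $\norm{\uw_i}\le2C/r_{i-n}\le2C/R\le C$. In particular
$|q(\uw_i)|\le1/2$, and the second identity in \eqref{constr:eq:id} gives
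\[
 r_i=(1-q(\uw_i))\,r_{i-1}\cdots r_{i-n}\ge r_{i-1}r_{i-2}/2\ge2r_{i-1}.
\]
This proves the claim. It also shows that $\sum1/r_i<\infty$, and that the
numbers
\[
 \gamma_i:=\log(A_{i+1}A_{i-n}/A_i^2)=\log(1-q(\uw_i)) \qquad(i\ge2n)
\]
satisfy $|\gamma_i|\ll r_{i-n}^{-2}$. Thus $\sum|\gamma_i|<\infty$.

\subsection*{Step 2: Sharp estimates}
Fix $s$ as in Step 1. We show that the sequences
\[
 \delta_i=\log A_{i+1}-\rho\log A_i
 \et
 \mu_i=\log\big(A_i^2\norm{\up_{i+1}-\up_i}\big) \qquad(i\ge n)
\]
are bounded above. Let $i\ge2n$. The sum
$\sum_{j=1}^n\rho^{-j}\delta_{i-n+j-1}$ telescopes to
$\rho^{-n}\log A_i-\log A_{i-n}$. So the two equalities \eqref{eq:rho} give
\[
 \delta_i=\gamma_i+\sum_{j=1}^n\rho^{-j}\delta_{i-n+j-1}
 \le|\gamma_i|+\max_{i-n\le j<i}\delta_j .
\]
Next, $A_{i+1}(\up_{i+1}-\up_i)=A_{i-n}(\up_i-\up_{i-n})$, both sides being
equal to $\uw_i$. Therefore
\[
 e^{\mu_i+\gamma_i}=A_{i-n}^2\norm{\up_i-\up_{i-n}}
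 \le\sum_{j=i-n}^{i-1}\frac{A_{i-n}^2}{A_j^2}\,e^{\mu_j}.
\]
The coefficients in this sum add up to at most $1+n/r_{i-n}$, so
\[
 \mu_i\le|\gamma_i|+n/r_{i-n}+\max_{i-n\le j<i}\mu_j .
\]
For each of the two sequences, the running maximum thus increases by a
summable amount. Hence both are bounded above, which means that
\begin{equation}
\label{constr:eq:sharp}
 A_{i+1}\ll A_i^\rho \et \norm{\up_{i+1}-\up_i}\ll A_i^{-2}.
\end{equation}

\subsection*{Proof of Theorem \ref{results:thm} (ii)}
As $A_{i+1}\ge4A_i$, the points $\up_i$ converge to a point $\uxi$ with
$\norm{\uxi-\up_i}\ll A_i^{-2}$. Its coefficient on $\uv_0$ is $1$, and
$q(\uxi)=\lim A_i^{-2}=0$. So $\xi=[\uxi]$ lies in $Z$, we have
$\norm{\ux_i}\asymp A_i$, and \eqref{constr:eq:sharp} gives
\[
 D_\xi(\ux_i)\le A_i\norm{\up_i-\uxi}\ll A_i^{-1}
 \ll\norm{\ux_{i+1}}^{-1/\rho}.
\]
Since any $n+1$ consecutive $\ux_i$ span $\bQ^{n+1}$, Lemma
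\ref{est:lemma:li} shows that $\xi\in\Zli$. For large $X$, let $i$ be the
largest index with $\norm{\ux_i}\le X$. As $[\ux_i]\in E$, we get
$\cD_\xi(X;E)\le D_\xi(\ux_i)\ll X^{-1/\rho}$. Thus $\xi$ is extremal.

Finally, \eqref{constr:eq:rough} yields
$\norm{\uxi-\up_n}\le\sum_{i\ge n}C/A_{i+1}\le C/s$. So $\xi$ tends to
$[\ueta]$ as $s\to\infty$. But $[\ueta]\notin\Zli$, since $\ueta$ lies in a
rational plane and $n\ge2$. Hence we obtain infinitely many distinct extremal
points. \qed

\section{Forms of Witt index at most $1$}
\label{sec:iv}

Part (iv) of Theorem \ref{results:thm} is contained in the following
alternative, which holds for any Witt index. The way in which zeros of $q$
propagate along the minimal points is noted, under a stronger hypothesis, in
\cite[\S10]{PR}.

\begin{proposition}
\label{iv:prop}
Let $\xi\in\Zli$ with $\lambdahat(\xi)>1/2$. Either
$\cD_\xi(X)=\cD_\xi(X;E)$ for all large $X$, or else $m\ge2$ and
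$\cD_\xi(X)=\cD_\xi(X;Z(\bQ))$ for all large $X$.
\end{proposition}

\begin{proof}
Choose $\alpha$ with $1/2<\alpha<\lambdahat(\xi)$, and let $(\ux_i)$ be the
minimal points of $\xi$ in $\bP^n(\bQ)$. If only finitely many of them are
zeros of $q$, we are in the first case. Suppose that infinitely many are.
When $q(\ux_{i+1})=0$, the estimates \eqref{forms:eq:psi} and
\eqref{est:eq:min} give
$\norm{\psi(\ux_i,\ux_{i+1})}\ll X_{i+1}^{1-2\alpha}$. If $i\ge i_0$ for a
suitable $i_0$, this forces $\psi(\ux_i,\ux_{i+1})=0$. As $\ux_i$ and
$\ux_{i+1}$ are linearly independent, we then have
\[
 q(\ux_i)=b(\ux_i,\ux_{i+1})=0.
\]
Descending from arbitrarily large indices, we obtain these equalities for all
$i\ge i_0$. So $\cD_\xi(X)=\cD_\xi(X;Z(\bQ))$ for $X\ge X_{i_0}$.

Increase $i_0$ so that $\ux_{i_0}\notin K$. The subspace $U=K+\bQ\ux_{i_0}$ is
proper, as $q$ vanishes on it. Increasing $i_0$ again, we may assume that no
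$\ux_i$ with $i\ge i_0$ lies in $K$. Let $i$ be the largest index with
$\ux_i\in U$. Then $q$ vanishes on $K+\bQ\ux_i+\bQ\ux_{i+1}$, which has
dimension $\dim K+2$. Hence $m\ge2$.
\end{proof}

\section{Forms of Witt index at least $2$}
\label{sec:v}

It remains to prove Theorem \ref{results:thm} (v). If
$\lambdahat(\xi)>1/\rho$, then Part (i) rules out the first case of
Proposition \ref{iv:prop}, and this gives the first assertion. We turn to the
second one.

Since $m\ge2$, there are rational zeros $\ue,\uf$ of $q$ with $b(\ue,\uf)=1$
whose orthogonal complement $W$ in $\bQ^{n+1}$ contains zeros $\uv_1,\uv_2$ of
$q$ with $b(\uv_1,\uv_2)=1$. Put $d=\dim W=n-1$. Choose a basis
$\uu_3,\dots,\uu_d$ of the orthogonal complement of $\uv_1,\uv_2$ in $W$, and
set $\uv_j=\uv_2+\uu_j-q(\uu_j)\uv_1$ for $3\le j\le d$. Then
$(\uv_1,\dots,\uv_d)$ is a basis of $W$ made of zeros of $q$, with
$b(\uv_1,\uv_j)=1$ for $2\le j\le d$. Extend it periodically by
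$\uv_{j+d}=\uv_j$. For each $\us$ in the real span of $W$, the point
\[
 P(\us)=\ue+\us-q(\us)\uf
\]
is a non-trivial zero of $q$. Given a sequence $2\le N_1<N_2<\cdots$ of powers
of $2$, define
\[
 M_k=N_1\cdots N_k,\qquad
 \us_k=\sum_{j=1}^k\frac{\uv_j}{N_j},\qquad
 \us=\lim_{k\to\infty}\us_k,\qquad
 \xi=[P(\us)]\in Z.
\]

\begin{proposition}
\label{v:prop}
Let $\varphi$ be as in Theorem \ref{results:thm} (v). There is a constant
$c\ge1$, independent of the sequence $(N_k)$, with the following property. If
\begin{equation}
\label{v:eq}
 cM_k/N_{k+1}\le\varphi(cM_kN_{k+1}) \qquad(k\ge1),
\end{equation}
then $\xi\in\Zli$ and $\cD_\xi(X;Z(\bQ))\le\varphi(X)$ for all $X\ge cM_1$.
\end{proposition}

\begin{proof}
As each $\uv_j$ is a zero of $q$, we have
$q(\us_k)=\sum_{i<j\le k}b(\uv_i,\uv_j)/(N_iN_j)$. So there is a positive
integer $a$, depending only on $\ue,\uf,\uv_1,\dots,\uv_d$, such that
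$\ux_k:=aM_kP(\us_k)$ is an integer point for each $k$. The points $\us_k$
stay in a fixed ball, on which $P$ is Lipschitz, and
$\norm{\us-\us_k}\ll1/N_{k+1}$. Hence, for a suitable $c$,
\[
 \norm{\ux_k}\le cM_k
 \et
 D_\xi(\ux_k)\le aM_k\norm{P(\us_k)-P(\us)}\le cM_k/N_{k+1}.
\]
Assume \eqref{v:eq}. For $cM_k\le X<cM_{k+1}$, we obtain
\[
 \cD_\xi(X;Z(\bQ))\le D_\xi(\ux_k)\le\varphi(cM_{k+1})\le\varphi(X).
\]
In particular $D_\xi(\ux_k)\to0$. Let $\ell$ be a rational linear form which
vanishes at $P(\us)$. By Lemma \ref{est:lemma:li}, it vanishes at $P(\us_k)$
for all large $k$, and so also at
\[
 N_{k+1}\big(P(\us_{k+1})-P(\us_k)\big)=\uv_{k+1}-b(\us_k,\uv_{k+1})\uf .
\]
When $k$ runs through the multiples of $d$, we have $\uv_{k+1}=\uv_1$ while
$b(\us_k,\uv_1)$ is strictly increasing. This forces $\ell(\uf)=0$. Then
$\ell(\uv_j)=0$ for all $j$, and finally $\ell(\ue)=0$. So $\ell=0$, which
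shows that $\xi\in\Zli$.
\end{proof}

Once $N_1,\dots,N_k$ are chosen, Condition \eqref{v:eq} holds for every large
enough $N_{k+1}$, because $X\varphi(X)\to\infty$. So uncountably many
sequences satisfy it. They give distinct points. Indeed, $\xi$ determines
$\us$, and the non-terminating binary expansions of the coordinates of $\us$
in the basis $(\uv_1,\dots,\uv_d)$ determine the $N_k$. This completes the
proof of Theorem \ref{results:thm}.

\end{document}
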